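\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\A}{\mathsf{A}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\ani}{\mathrm{ani}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\IC}{IC}
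\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Twisted Higgs bundles and stabilised motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groechenig, Li, Wyss and Ziegler have shown that twisting Higgs bundles by a central gerbe does not change the stabilised point-count of an anisotropic Hitchin fibre. For coefficients in a line bundle of positive degree greater than $2g-2$, we remove the anisotropy hypothesis and replace the equality of numbers by an isomorphism of Chow motives over the whole Hitchin base. The main step is a support theorem for algebraic correspondences, valid for quasi-split reductive groups over perfect fields whose characteristic is not too small.
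\end{abstract}

\tableofcontents

\section{Introduction}

Fix a smooth projective geometrically connected curve $X$ of genus $g$ over a perfect field $k$, a line bundle $D$ on $X$, and a quasi-split reductive group scheme $H\to X$ with centre $Z$. To a $Z$-gerbe $\beta$ on $X$, Groechenig, Li, Wyss and Ziegler attach a stack $\Mb^\beta$ of twisted Higgs bundles. Its Hitchin morphism takes values in the usual Hitchin base $\A$. For finite $k$ they prove that the stabilised point-counts satisfy
\begin{equation}\label{old}
\#^{\stab}\Mb^\beta_a(k)=\#^{\stab}\Mb^0_a(k)\qquad\text{for every anisotropic }a,
\end{equation}
and they deduce an abstract isomorphism between the stabilised cohomology groups of these fibres \cite[Theorem 3.1, Corollary 3.3]{GLWZ}.

Outside the anisotropic locus $\A^{\ani}$ the twist changes the geometry. There one has to pass to the moduli space $M^\beta$ of semistable objects, with its proper Hitchin morphism $\chi^\beta\colon M^\beta\to\A$. Already for $\SL_n$, this space is an orbifold for some $\beta$ and has worse singularities for others. We show that \eqref{old} nevertheless extends to all fibres, and that it comes from an invertible algebraic correspondence. The following hypotheses are in force throughout.
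\begin{enumerate}[label=(H\arabic*)]
\item The group $H$ is the twist of a split group by a torsor under a finite group $\Theta$ of pinned automorphisms. The characteristic $p$ of $k$ is zero, or it is prime to $|\Theta|$ and larger than twice the Coxeter number of each simple factor.
\item The group scheme $Z_{\bar k}$ contains no copy of $\Gb_m$. (Otherwise $\A^{\ani}$ is empty.)
\item The degree $d$ of $D$, which need not be even, satisfies $d>\max(2g-2,0)$.
\end{enumerate}
Motives have rational coefficients, $\ell\ne p$ is a prime, and intersection complexes are normalised to be $\Qb_\ell$ in degree zero on the smooth locus.

\begin{theorem}[Construction \ref{ic} and Theorem \ref{main}]\label{A}
For every $Z$-gerbe $\beta$ there is a relative Chow motive $\I^\beta$ over $\A$ with $\ell$-adic realisation $R\chi^\beta_*\IC_{M^\beta}$. It has a direct summand $\I^{\beta,\stab}$ extending Ng\^o's stable part, and there is an isomorphism
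\[\I^{\beta,\stab}\cong\I^{0,\stab}\]
of motives over the whole of $\A$, defined over $k$.
\end{theorem}

For finite $k$, let $\#^{\stab}M^\beta_a(k)$ be the trace of Frobenius on the stalk at $a$ of the realisation of $\I^{\beta,\stab}$. For anisotropic $a$ this is the number in \eqref{old}.

\begin{corollary}[Corollary \ref{count}]
If $k$ is finite, then $\#^{\stab}M^\beta_a(k)=\#^{\stab}M^0_a(k)$ for every $a\in\A(k)$, including $a=0$.
\end{corollary}

A support theorem for sheaves would not suffice for Theorem \ref{A}, since realisation is not known to be conservative. We use the following statement instead. It also shows that the stable summand is determined, up to an automorphism of $\I^\beta$, by its restriction to $\A^{\ani}$.

\begin{theorem}[Motivic support theorem, Theorem \ref{support}]\label{B}
Let $\I$ be a finite direct sum of motives $\I^\beta$. The restriction map
\[\Hom(\I,\I)\to\Hom(\I|_{\A^{\ani}},\I|_{\A^{\ani}})\]
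is surjective, and every element of its kernel is nilpotent.
\end{theorem}

In Section \ref{geom} we add a flag at one point of $X$ and obtain a smooth Deligne--Mumford stack which is proper over $M^\beta$. On this stack the non-anisotropic locus can be removed in finitely many steps, each of which deletes, locally over $\A$, a smooth substack with trivial normal bundle. In Section \ref{mot} we deduce that the stack is small over $M^\beta$ and prove Theorem \ref{B}. No use is made of $\delta$-regularity or of Ng\^o's support inequality. The twists are compared in Section \ref{comp}.

\begin{rmk}
For $\GL_n$ the role of the twist is played by the degree. Maulik and Shen \cite{MS} proved over $\mathbb C$ that the direct image of the intersection complex is independent of the degree, building on the support theorem of Chaudouard and Laumon \cite{CL16}. For degrees coprime to $n$, independence was proved for absolute Chow motives by Hoskins and Pepin Lehalleur \cite{HPL}, and for relative Chow motives over $\mathbb C$ by Maulik, Shen and Yin \cite{MSY}. The last result is the closest predecessor of Theorem \ref{A}. For split reductive groups in characteristic zero, de Cataldo, Fringuelli, Fernandez Herrero and Mauri \cite{dCFFM} show that the canonical and logarithmic Hitchin fibrations are Ng\^o fibrations over the whole base. They also announce a description of the summands in the logarithmic case, which in general depends on the degree.

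Several ideas below are borrowed. Deforming the residue of a parabolic Higgs field to reach the elliptic locus, and returning by Springer theory, is the strategy of \cite{HMMS,MSY}. Our stability condition is a version of the $\xi$-stability of \cite{CL10}; see \cite{HD} for non-split groups. The dimension count in Proposition \ref{small} is modelled on the one for symmetric quivers in \cite{MR}, and the use of small maps to define motives follows \cite{dCM}.
\end{rmk}

\begin{rmk}
The bound $d>2g-2$ is the natural limit for intersection cohomology. For $D=K_X$ and $\GL_n$ there are supports outside the elliptic locus \cite{dCHM}, and the intersection cohomology does depend on the degree \cite{MM}. Theorem \ref{can} gives a substitute for $D=K_X$ in terms of parabolic Higgs bundles. We expect its sign-isotypic part to realise the direct image of the BPS sheaf of \cite{BDINKP}, but we do not prove this.
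\end{rmk}

\section{Semistable twisted Higgs bundles}\label{geom}

\subsection{Definitions}

Following \cite[Section 2.1]{GLWZ}, $\Mb^\beta$ is the stack of sections over $X$ of $[\hf_D/H]^\beta=[\hf_D/H]\times^{BZ}\beta$. Put $G=H/Z$ and $H_{\ab}=H/H^{\mathrm{der}}$, and let $W$ be the Weyl group of the split form. By (H1), the order of $W\rtimes\Theta$ is invertible in $k$, the Killing form $(\ ,\ )$ on $\gf$ is non-degenerate, and $H\to G\times H_{\ab}$ is an \'etale isogeny. In particular $\A=\A_G\times\A_{H_{\ab}}$. A twisted Higgs bundle induces an ordinary $G$-Higgs bundle $(E,\theta)$, and we write $\Mb_G$ for the stack of the latter.

Let $J$ be the regular centraliser on $X\times\A$ and $\Pb\to\A$ the Picard stack of $J$-torsors. It acts on $\Mb^\beta$. For a geometric point $a$ of $\A$, let $U_a$ be the open part of the curve where $a$ is regular semisimple. Over $U_a$ the group $J_a$ is a torus. Its cocharacters form a local system $\Lambda_a$, which is trivialised by a $W\rtimes\Theta$-torsor $\widetilde U_a\to U_a$. The point $a$ is \emph{anisotropic} if $U_a\neq\emptyset$ and $H^0(U_a,\Lambda_a)=0$. This is an open condition \cite[4.10, 6.1]{Ng10}. We use the same notation for $G$. By (H2), $\A^{\ani}$ is the preimage of $\A_G^{\ani}$.

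\begin{definition}
A $G$-Higgs bundle $(E,\theta)$ is \emph{semistable} if $(\ad E,\ad\theta)$ is a semistable Higgs vector bundle. A twisted Higgs bundle is semistable if the induced $G$-Higgs bundle is. The corresponding stacks are denoted by $\Mb_G^{\sst}$ and $\Mb^{\beta,\sst}$.
\end{definition}

The deformations of $(E,\theta)$ are governed by the complex
\[\Cc=[\ad E\xrightarrow{\ \ad\theta\ }\ad E\otimes D]\]
in degrees $0$ and $1$. The space $\Hb^2(\Cc)$ is dual to the space of Higgs morphisms $(D\otimes K_X^{-1},0)\to(\ad E,\ad\theta)$. As $\ad E$ has degree zero, it vanishes in the semistable case by (H3). So $\Mb_G^{\sst}$ is smooth of pure dimension $d\dim G$.

\subsection{Relation to the split case}

For split $G$ we use two known results, whose hypotheses follow from (H1) and (H3). First, semistability as defined above is equivalent to semistability in terms of parabolic reductions, and an unstable Higgs bundle has a canonical reduction to a proper parabolic subgroup which is compatible with $\theta$ \cite{FZ}. (That paper treats coefficients $K_X(D')$ with $D'$ effective. Embedding $D$ in such a line bundle affects neither assertion.) Second, $\Mb_G^{\sst}$ is open in $\Mb_G$, is of finite type, and has a quasi-projective adequate moduli space which is proper over $\A_G$ \cite[Theorem C]{dCFFM}.

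We also use three general facts from \cite{Alp}, for stacks of finite type over a field. Adequate moduli schemes are unique. If $[U/\GL_N]$ has an adequate moduli space, then $U$ is affine over it. A stack which is finite and representable over a stack with an adequate moduli space $M$ has an adequate moduli space, and this space is finite over $M$.

Let $\Tb^\beta$ be the stack of $H_{\ab}$-Higgs bundles twisted by the image of $\beta$. By (H1) and (H2) it is a smooth Deligne--Mumford stack, proper over $\A_{H_{\ab}}$; compare \cite[Proposition 2.15]{GLWZ}. Over $\bar k$ its coarse space $T^\beta$ is the product of $\A_{H_{\ab}}$ with a finite union of abelian varieties.

\begin{proposition}\label{moduli}
\begin{enumerate}
\item The stack $\Mb_G^{\sst}$ has an adequate moduli scheme $M_G$, proper over $\A_G$. Moreover $\Mb_G^{\sst}=[U/R]$, where $R$ is a general linear group and $U$ is a smooth variety, affine over $M_G$.
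\item The morphism $\Mb^{\beta,\sst}\to\Mb_G^{\sst}\times\Tb^\beta$ is \'etale and proper. The stack $\Mb^{\beta,\sst}$ has an adequate moduli scheme $M^\beta$, finite over $M_G\times T^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The global sections of a sufficiently positive twist of $\ad E$ form a vector bundle on $\Mb_G^{\sst}$ on which automorphism groups act faithfully. Its frame bundle is $U$. To construct a quasi-projective $M_G$ we may assume $k=\bar k$, by uniqueness and Galois descent.

Let $X'\to X$ be a connected Galois \'etale cover splitting $G$, with group $\Theta'\subset\Theta$. Let $\mathcal S$ be the stack of semistable Higgs bundles on $X'$, with moduli space $M'$. Pullback to $X'$ preserves and reflects semistability, by uniqueness of Harder--Narasimhan filtrations. So $\Mb_G^{\sst}$ is the stack of sections of $[\mathcal S/\Theta']\to B\Theta'$. Pushing forward a faithful vector bundle from $\mathcal S$, we can write $[\mathcal S/\Theta']=[U'/R']$ with $R'$ a general linear group and $U'$ affine over $M'/\Theta'$. Hence $\Mb_G^{\sst}$ is finite, \'etale and representable over
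\[\Hom(B\Theta',[U'/R'])=\bigsqcup_\rho\,[U'^{\rho}/Z_{R'}(\rho)],\]
where $\rho$ runs through the finitely many conjugacy classes of homomorphisms $\Theta'\to R'$. The group $\rho(\Theta')$ is linearly reductive, and its centraliser has finite index in its normaliser. Luna's finiteness theorem, which holds in all characteristics \cite[Theorem 1.1]{BGM}, therefore says that $U'^\rho/\!/Z_{R'}(\rho)\to U'/\!/R'$ is finite. Thus $M_G$ exists and is finite over $M'/\Theta'$. It is then proper over the quotient by $\Theta'$ of the Hitchin base of $X'$, and hence over $\A_G$.

(ii) The stack $[\hf_D/H]^\beta$ is a gerbe over its analogue for $G\times H_{\ab}$. The band is the kernel of the isogeny, which is finite \'etale of order prime to $p$. By smooth and proper base change, the morphism in (ii) is a gerbe banded by a finite \'etale group of order prime to $p$, followed by a representable finite \'etale morphism. The gerbe does not change the moduli space, and the claim follows.
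\end{proof}

A morphism $[\mathbb A^1/\Gb_m]\to\Mb_G^{\sst}$ sending $1$ to $(E,\theta)$ will be called a \emph{filtration} of $(E,\theta)$. In the presentation $[U/R]$ it is given by a cocharacter $\lambda$ of $R$ for which $\lim_{t\to0}\lambda(t)u$ exists, where $u$ lies over $(E,\theta)$. By the Rees construction, it is also given by a parabolic reduction compatible with $\theta$, together with a cocharacter defining the parabolic, such that the associated graded Higgs bundle is semistable; see \cite[Section 1]{Hei}. We call $(E,\theta)$ \emph{stable} if it is semistable and has no non-trivial filtration. Equivalently, $u$ has a closed orbit and a finite stabiliser. The stable locus is the preimage of an open subset of $M_G$, over which $U\to M_G$ is a geometric quotient.

If a torus $T_0\subset R$ fixes $u$, then Riemann--Roch for the weight spaces of $\Cc$ gives an equality of virtual $T_0$-representations
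\begin{equation}\label{weights}
[T_uU]-[\Lie R]=[\Hb^1(\Cc)]-[\Hb^0(\Cc)]=d\,[(\ad E)_y],
\end{equation}
where $y$ is any point of the curve. In particular $T_uU$ is self-dual.

\begin{lemma}\label{stable}
The stable locus is dense in $\Mb_G^{\sst}$. Every $G$-Higgs bundle over $\A_G^{\ani}$ is stable.
\end{lemma}

\begin{proof}
The non-stable locus in $U$ is a finite union of sets $R\cdot F^+$, where $F^+$ is the attracting set of a component $F$ of the fixed locus of a cocharacter $\lambda\neq0$. The parabolic subgroup of $R$ defined by $\lambda$ preserves $F^+$. By \eqref{weights}, the codimension of $R\cdot F^+$ is thus at least $d$ times the number of negative weights of $\lambda$ on $(\ad E)_y$. This is positive because $G$ is adjoint.

A Higgs bundle which is not stable has a reduction to a proper parabolic compatible with $\theta$. (If it is unstable, descend the canonical reduction from $X'$.) Over $U_a$ the parabolic contains the torus $J_a$. The sum of the coroots of its unipotent radical is a non-zero section of $\Lambda_a$, so $a$ is not anisotropic.
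\end{proof}

\subsection{Moduli spaces associated to a point of the curve}

For the rest of this section we work over $\bar k$.

\begin{definition}
A line bundle $N$ is \emph{good} if $\deg N<0$, or $N\cong\Oc_X$, or $\deg N=0$ and $N^m\not\cong\Oc_X$ for $1\le m\le\dim G$. A point $x\in X(\bar k)$ is \emph{admissible} if $K_X(x)\otimes D^{-1}$ is good.
\end{definition}

If $d\ge2g$, every point is admissible. If $d=2g-1$, then $g\geq1$ and the Abel--Jacobi map is injective, so all but finitely many points are admissible. We fix an admissible $x$ and trivialise the fibres of line bundles at $x$. We write $\A^x\subset\A$ and $\A_G^x\subset\A_G$ for the open sets where $x\in U_a$. Let $T$ be the abstract Cartan of $G_x$ and $\tf$ its Lie algebra.

\begin{construction}\label{Y}
Consider triples $(E,\theta,B)$, where $(E,\theta)$ is semistable and $B$ is a Borel subgroup of the automorphism group of $E_x$ with $\theta(x)\in\Lie B$. They form a stack $[\widetilde U/R]$ with $\widetilde U$ projective over $U$. A strictly dominant character $\xi$ of $T$ defines a relatively ample equivariant line bundle on $\widetilde U$.

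Fix a maximal torus of $R$. Only finitely many non-trivial subtori $T_0$ occur as reduced neutral components of its stabilisers on $\widetilde U$. At a point fixed by $T_0$, evaluation at $x$ gives a homomorphism $T_0\to B\to T$. It is non-trivial, since $T_0$ has the same weights on all fibres of $\ad E$. It is also locally constant on $\widetilde U^{T_0}$, so only finitely many homomorphisms arise. Choose $\xi$ to be non-trivial on the image of each of them.

Let $\widetilde U^{\xi}$ be the semistable locus for $\xi$ in the sense of geometric invariant theory relative to $M_G$, and put
\[Y_G=[\widetilde U^{\xi}/R],\qquad Y^\beta=Y_G\times_{\Mb_G}\Mb^\beta.\]
\end{construction}

By the choice of $\xi$, no point of $\widetilde U^\xi$ is fixed by a non-trivial torus. Closed orbits in $\widetilde U^\xi$ are affine, so their stabilisers are reductive and therefore finite. Hence all points of $\widetilde U^\xi$ are stable for $\xi$. It follows that $Y_G$ is separated with finite stabilisers and is proper over $M_G$.

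The Hilbert--Mumford criterion \cite{GHH} takes the following form. Given a filtration of $(E,\theta)$ with parabolic $P$, choose a maximal torus of $B\cap P_x$, and let $\lambda_B$ be the cocharacter of this torus which induces the filtration at $x$. Then $(E,\theta,B)$ lies in $Y_G$ if and only if
\begin{equation}\label{HM}
\langle\xi,\lambda_B\rangle\le0\qquad\text{for every filtration of }(E,\theta).
\end{equation}
Here $\Lie P_x$ is the sum of the non-negative weight spaces of $\lambda_B$, and the roots of $B$ are positive.

\begin{lemma}\label{vanish}
Let $(E,\theta,B)\in Y_G(\bar k)$ and let $N$ be good. If $\psi\in H^0(X,\ad E\otimes N)$ satisfies $[\theta,\psi]=0$ and $\psi(x)\in\Lie B$, then $\psi=0$.
\end{lemma}

\begin{proof}
Suppose $\psi\ne0$. It is a Higgs morphism $(N^{-1},0)\to(\ad E,\ad\theta)$, so $\deg N=0$. Semistable Higgs vector bundles of degree zero form an abelian category in which kernels and cokernels are the usual ones and are locally free. Hence passing to a fibre is exact on this category. In particular $\psi(x)\neq0$.

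Assume first that $\psi$ is not nilpotent. The coefficients of the characteristic polynomial of $\ad\psi$ are sections of $N^m$ with $1\le m\le\dim G$. So $N\cong\Oc_X$ and the coefficients are constant. The semisimple part $\psi_s$ is then a non-zero section satisfying the same two conditions as $\psi$. Write $\mathbf G\supset\mathbf T$ for the split form and its maximal torus, and view $E$ as a $\mathbf G\rtimes\Theta$-torsor. The section $\psi_s$ takes values in the orbit of a single element $0\ne t\in\Lie\mathbf T$, so it reduces $E$ to the stabiliser of $t$. The stabiliser of $t$ in $W\rtimes\Theta$ has order prime to $p$, and so it fixes a non-zero cocharacter of $\mathbf T$. This cocharacter is central in the stabiliser of $t$ in $\mathbf G\rtimes\Theta$. It defines a non-trivial action of $\Gb_m$ on $E$, which fixes $\theta$ because $[\theta,\psi_s]=0$. The action also fixes $B$, because $\psi_s(x)$ lies in the Lie algebra of a maximal torus of $B$. This contradicts the finiteness of stabilisers on $Y_G$.

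Now let $\psi$ be nilpotent. By \cite{McN}, a nilpotent element $e$ of a fibre of $\ad E$ comes from a homomorphism from $\SL_2$ whose restriction to the diagonal torus is a cocharacter associated with $e$. Its weights on the Lie algebra are at most $2h-2$, where $h$ is the largest Coxeter number of a simple factor. By (H1) the Lie algebra is thus a sum of simple Weyl modules. So, as in characteristic zero, $(\ad e)^i$ maps weight $-i$ isomorphically to weight $i$, and the filtration by weights is the monodromy filtration of $\ad e$. Consider
\[F^i=\sum_{\substack{r,s\geq0\\ r-s=i}}\im(\ad\psi)^r\cap\ker(\ad\psi)^{s+1}\subset\ad E,\]
where twists by powers of $N$ are understood. The $F^i$ are subobjects in the abelian category above, and they induce the monodromy filtration on every fibre. They therefore define a parabolic reduction which is compatible with $\theta$ and has semistable associated graded, that is, a filtration of $(E,\theta)$.

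Let $\lambda=\lambda_B$, let $\gf_i$ be its weight spaces in $(\ad E)_x$, and let $e_2\in\gf_2$ be the component of $\psi(x)$ of weight two. It lies in the nilradical of $\Lie B$. The polynomial
\[f(v)=\prod_{i>0}\det\bigl((\ad v)^i\colon\gf_{-i}\to\gf_i\bigr)^i\qquad(v\in\gf_2)\]
is homogeneous of positive degree and does not vanish at $e_2$. It is semi-invariant under the chosen maximal torus, with character $\sum_\alpha\langle\alpha,\lambda\rangle\alpha$, where the sum is over all roots. A monomial of $f$ which does not vanish at $e_2$ writes this character as a non-empty sum of positive roots. The injective linear map $\lambda\mapsto\sum_\alpha\langle\alpha,\lambda\rangle\alpha$ sends each coroot to a positive multiple of the corresponding root. So $\lambda$ is a non-zero combination of positive coroots with non-negative coefficients. Hence $\langle\xi,\lambda\rangle>0$, which contradicts \eqref{HM}.
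\end{proof}

\begin{proposition}\label{smooth}
The stack $Y_G$ is a smooth Deligne--Mumford stack of pure dimension $d\dim G$. The morphism $Y_G\to\tf$ given by the image of $\theta(x)$ under $\Lie B\to\tf$ is smooth. The morphism $Y_G\to\Mb_G$ is \'etale over $\A_G^x$, and over $\A_G^x\cap\A_G^{\ani}$ it is the $W$-torsor pulled back from $\tf\to\tf/W$.
\end{proposition}

\begin{proof}
Lemma \ref{vanish} for $N=\Oc_X$ says that there are no infinitesimal automorphisms. Let $\mathcal I\supset\mathcal I^+$ be the subsheaves of $\ad E$ whose sections have value at $x$ in $\Lie B$, respectively in its nilradical. Deformations relative to $\tf$ are governed by $[\mathcal I\to\mathcal I^+\otimes D]$. The Killing form identifies the dual of $\mathcal I^+$ with $\mathcal I(x)$. So $\Hb^2$ of this complex is dual to the space of sections of $\mathcal I\otimes K_X(x)\otimes D^{-1}$ commuting with $\theta$. This space vanishes by Lemma \ref{vanish}, which proves smoothness over $\tf$.

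The last sentence follows from the corresponding property of the Grothendieck--Springer map over the regular semisimple locus, together with \eqref{HM} and Lemma \ref{stable}. The preimage of $\A^x_G$ is dense in $Y_G$ by smoothness over $\tf$, which gives the dimension.
\end{proof}

By Proposition \ref{moduli}(ii), $Y^\beta$ is a smooth Deligne--Mumford stack of pure dimension $d\dim H$. It is smooth over $Y_G$, and the natural morphism $\pi\colon Y^\beta\to M^\beta$ is proper.

\subsection{Equations for the non-anisotropic locus}

\begin{proposition}\label{functions}
Every $a\in\A_G^x(\bar k)$ has an \'etale neighbourhood $V\to\A^x_G$ carrying functions $f_1,\dots,f_m$ with the following properties.
\begin{enumerate}
\item Every non-anisotropic point of $V$ is a zero of some $f_i$.
\item Each $f_i$ induces a smooth morphism $Y_G\times_{\A_G}V\to\mathbb A^1$.
\end{enumerate}
\end{proposition}

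\begin{proof}
Choose a non-zero rational section $c$ of $K_X\otimes D^{-1}$ whose zeros and poles lie in $U_a$ and whose polar divisor $S$ is reduced. For this, take an effective divisor $S'$ in $U_a$ such that $D\otimes K_X^{-1}(S')$ is very ample, and let $S$ be a general member of its linear system. Note that $S\neq\emptyset$. Choose $V$ so that $S\subset U_v$ for all $v\in V$ and so that the family of covers $\widetilde U_v\to U_v$ is trivial along $S\times V$. The preimage of $S$ in $\widetilde U_v$ is then a fixed finite set $\Phi$, and $\bigoplus_{s\in S}\Lambda_{v,s}$ is a fixed lattice $L$.

The group $L_v=H^0(U_v,\Lambda_v)$ is a saturated sublattice of $L$. It consists of the equivariant functions on $\Phi$ which are constant on the intersection of $\Phi$ with each connected component of $\widetilde U_v$. So only finitely many sublattices occur. The locus where two sections of a smooth family lie in the same connected component of the fibre is open \cite[15.6.5]{EGA}. After shrinking $V$ we may therefore assume that $L_v\subset L_a$ for all $v$. Choose a primitive element in each non-zero lattice $L_v$, and call these elements $\mu_1,\dots,\mu_m\in L_a$.

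Over $U_v$ there is a tautological section $\vartheta_v$ of $\Lambda_v\otimes D$. For every Higgs bundle over $v$, the sheaf $\Lambda_v\otimes\Oc$ is the centraliser of $\theta$ in $\ad E|_{U_v}$, and $\vartheta_v$ corresponds to $\theta$. Define
\[f_i(v)=\sum_{s\in S}\Res_s\bigl(c\cdot(\mu_{i,s},\vartheta_v)\bigr).\]
This depends only on the values of $\vartheta_v$ along $S$ and is a regular function on $V$. Suppose $\mu_i\in L_v$. Then $(\mu_i,\vartheta_v)=\sum_\alpha\alpha(\mu_i)\alpha(\vartheta_v)$ is a section of $D$ over $U_v$. It extends to $X$, because the $\alpha(\vartheta_v)$ are integral over $X$. The residue theorem gives $f_i(v)=0$, which proves (i).

Since $Y_G$ is proper over $\A_G$, it suffices for (ii) to show that $df_i$ vanishes at no point $(E,\theta,B)$ over $a$, and then to shrink $V$. The tangent space at such a point is $\Hb^1(\Cc)$. View $\mu=\mu_i\in L_a$ as a section of $\ad E$ over $U_a$ commuting with $\theta$. It is non-zero because $\mu_i$ is primitive. Consider the exact sequence
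\[\Hb^1(\Cc)\to\Hb^1(\Cc|_S)\to\Hb^2(\Cc(-S)).\]
The differential $df_i$ is the pullback of the linear form $\dot\theta\mapsto\sum_s\Res_s(c\mu,\dot\theta)$ on the middle term. If $df_i=0$, this form comes from $\Hb^2(\Cc(-S))$. By Serre duality there is then a section
\[\psi\in H^0\bigl(X,\ad E\otimes K_X(S)\otimes D^{-1}\bigr),\qquad[\theta,\psi]=0,\]
with the same polar part along $S$ as $c\mu$.

The difference $\psi-c\mu$ is a regular section of $\Lambda_a\otimes K_X\otimes D^{-1}$ over $U_a$. For a root $\alpha$, the section $\alpha(\psi-c\mu)$ on $\widetilde U_a$ extends to the smooth completion of $\widetilde U_a$. Indeed, near $X\setminus U_a$ the section $\alpha(\psi)$ is an eigenvalue of $\ad\psi$, which has no pole there, and $\alpha(c\mu)$ is an integer multiple of $c$. Since $\deg(K_X\otimes D^{-1})<0$, all these sections vanish. Therefore $\psi=c\mu$. As $c$ is invertible along $X\setminus U_a$, it follows that $\mu$ extends to a global section of $\ad E$. Its value at $x$ centralises the regular semisimple element $\theta(x)\in\Lie B$, and so lies in $\Lie B$. This contradicts Lemma \ref{vanish}.
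\end{proof}

Propositions \ref{smooth} and \ref{functions} show in particular that the preimage of $\A^x\cap\A^{\ani}$ is dense in $Y^\beta$.

\section{Intersection motives}\label{mot}

\subsection{Nilpotent correspondences}

For a variety $S$, let $\DM(S)$ be the category of constructible motives with rational coefficients. It is idempotent complete and has the six operations, with localisation, purity, continuity, Galois descent and invariance under purely inseparable field extensions \cite{CD19}. Its $\ell$-adic realisation commutes with the six operations \cite{CD16}. For the extension to stacks see \cite[Appendix A]{Kh}.

By a \emph{Chow motive} over $S$ we mean a direct summand of $f_*\Qb$, where $f\colon Y\to S$ is proper and $Y$ is a smooth Deligne--Mumford stack. The motive $f_*\Qb$ does not change if $Y$ is replaced by its coarse space. If $Y$ and $Y'$ are two such stacks of pure dimension $n$, then base change and purity give
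\begin{equation}\label{corr}
\Hom(f_*\Qb,f'_*\Qb)=\CH_n(Y\times_SY')_{\Qb},
\end{equation}
compatibly with restriction to open subsets of $S$. So morphisms are the relative correspondences of \cite{CH}.

The next lemma is the standard d\'evissage behind Rost's nilpotence principle.

\begin{lemma}\label{point}
An endomorphism $\phi$ of $K\in\DM(S)$ is nilpotent if its pullback to the algebraic closure of each residue field of $S$ is nilpotent. In particular, nilpotence can be checked over $\bar k$ and \'etale locally.
\end{lemma}

\begin{proof}
Pullback along an algebraic field extension is faithful. So a power of $\phi$ vanishes at the generic points of $S$, and by continuity some $\phi^r$ vanishes on a dense open subset. Let $i$ be the inclusion of the complement. By localisation, $\phi^r$ factors through $K\to i_*i^*K$. By noetherian induction, $i^*\phi^s=0$ for some $s$. Then $\phi^r\circ\phi^s=0$.
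\end{proof}

\begin{lemma}\label{euler}
Let $f\colon Y\to S$ be proper, with $Y$ a smooth Deligne--Mumford stack, and let $i\colon S'\to S$ be a closed immersion. Assume that each connected component of the reduced preimage of $S'$ is smooth, with trivial normal bundle of positive rank. Then an endomorphism $\phi$ of $K=f_*\Qb$ which is nilpotent over $S\setminus S'$ is nilpotent.
\end{lemma}

\begin{proof}
We may assume that $\phi$ vanishes over $S\setminus S'$. Then it factors through $i_*i^!K\to K$, so $i^*\phi$ factors through the natural map $i^!K\to i^*K$. By base change and purity, this map is the direct image of the top Chern class of the normal bundle, which is zero. Now apply Lemma \ref{point}.
\end{proof}

Both lemmas also hold for idempotent endomorphisms of $\ell$-adic complexes. In that setting the first says that a complex with zero stalks is zero, and the proof of the second is unchanged.

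\begin{proposition}\label{nil}
Work over $\bar k$. Let $Y$ be a finite disjoint union of stacks $Y^\beta$, all formed at the same admissible point $x$.
\begin{enumerate}
\item Let $f\colon Y\to S$ be a proper morphism of stacks over $\A$, with $S$ a variety, and let $S_0\subset S$ be open. An endomorphism of $f_*\Qb|_{S_0}$ which is nilpotent over $\A^x$ is nilpotent.
\item Let $f\colon Y\to\A$ be the Hitchin morphism. An endomorphism of $f_*\Qb$ which is nilpotent over $\A^x\cap\A^{\ani}$ is nilpotent.
\end{enumerate}
The same statements hold for idempotent endomorphisms of $Rf_*\Qb_\ell$.
\end{proposition}

\begin{proof}
(i) For $j<\dim\tf$, let $\tf_j$ be the union of those intersections of root hyperplanes which have dimension at most $j$. It is the preimage of a closed subset of $\tf/W$, so it determines a closed subset $S^j\subset S_0$. The set $\tf_j\setminus\tf_{j-1}$ is a disjoint union of open subsets of proper linear subspaces. Since $Y\to\tf$ is smooth, Lemma \ref{euler} applies to the closed subset $S^j\setminus S^{j-1}$ of $S_0\setminus S^{j-1}$. Descending induction on $j$ proves the claim.

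(ii) By (i) it suffices to prove nilpotence over $\A^x$. By Lemma \ref{point} we may pull back to $V\times\A_{H_{\ab}}$, with $V$ as in Proposition \ref{functions}. The endomorphism is nilpotent where $f_1\cdots f_m\ne0$. Lemma \ref{euler} applies to the zero locus of $f_i$ inside the open set where $f_1\cdots f_{i-1}\neq0$. We conclude by descending induction on $i$.
\end{proof}

\subsection{Construction of the intersection motive}

A proper morphism $\pi\colon Y\to M$ with source and target of pure dimension $n$ is \emph{small} if, for every $i>0$, the locus in $M$ where the fibre has dimension $i$ has dimension less than $n-2i$.

\begin{proposition}\label{small}
The morphism $\pi\colon Y^\beta\to M^\beta_{\bar k}$ is surjective and small.
\end{proposition}

\begin{proof}
By Lemma \ref{stable} and Proposition \ref{moduli}(ii), the stable locus is dense in $M^\beta$ and has pure dimension $d\dim H$. It lies in the image of $\pi$ by \eqref{HM}, so $\pi$ is surjective. For smallness, Proposition \ref{moduli}(ii) reduces us to $\pi\colon Y_G\to M_G$. Put $n=\dim U-\dim R$.

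We first show that the part of $\Mb_G^{\sst}\times_{M_G}\Mb_G^{\sst}$ over the non-stable locus has dimension less than $n$. This is local on $M_G$, so let $U$ be affine. Let $u,u'\in U$ have the same non-stable image, and let $Ru_0$ be the closed orbit in their fibre. A maximal torus $T_0$ of the stabiliser of $u_0$ is non-trivial. By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Ke}, after translating $u$ and $u'$ by $R$ there are cocharacters $\lambda,\lambda'$ of $T_0$ under which they flow to $u_0$. This condition is stable under small rational perturbations of $\lambda$ and $\lambda'$, as one sees by embedding $U$ in a representation of $T_0$ with origin $u_0$. So we may assume that $\lambda$ and $\lambda'$ have the same fixed points as $T_0$, both on $U$ and on $R$.

Let $F$ be the component of $U^{T_0}$ through $u_0$, and let $F^+$ and $F'^+$ be its attracting sets for $\lambda$ and $\lambda'$. Since $T_{u_0}U$ is self-dual, both are affine bundles over $F$ of rank half the codimension of $F$. Thus $(u,u')$ lies in the variety $F^+\times_FF'^+$, which has dimension $\dim U$. In the product of the parabolic subgroups of $R$ defined by $\lambda$ and $\lambda'$, consider the pairs whose Levi components differ by an element of $T_0$. They form a group of dimension $\dim R+\dim T_0$ which preserves $F^+\times_FF'^+$. So the image of this variety in $[U/R]\times[U/R]$ has dimension at most $n-\dim T_0<n$. Up to the action of $R$, only finitely many tori $T_0$, components $F$ and attracting sets occur. This proves the bound.

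Over $\A_G^x$ the morphism $Y_G\to\Mb_G^{\sst}$ is \'etale, and $\pi$ is quasi-finite over the stable points. The bound therefore shows that $\pi$ is small over $\A^x_G$. By the decomposition theorem \cite{BBD}, $R\pi_*\Qb_\ell[n]$ is a sum of shifted simple perverse sheaves. By Proposition \ref{nil}(i), applied with $H=G$, none of them vanishes over $\A_G^x$. So all of them are unshifted and have support of dimension $n$. Hence the support of $R^{2i}\pi_*\Qb_\ell$ has dimension less than $n-2i$ for $i>0$. This support contains every point whose fibre has dimension $i$.
\end{proof}

We return to the field $k$. Let $\Sigma\subset X(\bar k)$ be a non-empty finite Galois-stable set of admissible points. The open set
\[\A^{\ani}_\Sigma=\A^{\ani}\cap\bigcap_{x\in\Sigma}\A^x\]
is defined over $k$, and its preimage $M^\beta_\Sigma$ in $M^\beta$ is dense. As $\Sigma$ varies, the sets $\A^{\ani}_\Sigma$ cover $\A^{\ani}$.

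\begin{construction}\label{ic}
Choose $x\in\Sigma$ and $\xi$. The stack $Y^\beta$ is defined over a finite extension of $k$. We regard this model as a stack over $k$, with its small surjective morphism $\pi\colon Y^\beta\to M^\beta$.

Let $\pi'\colon Y'\to M^\beta$ come from any other choice, or from the same one. By smallness, the part of $Y^\beta\times_{M^\beta}Y'$ over a nowhere dense closed subset of $M^\beta$ has dimension less than $\dim M^\beta$. So \eqref{corr} shows that
\begin{equation}\label{rigid}
\Hom(\pi_*\Qb,\pi'_*\Qb)\xrightarrow{\ \sim\ }\Hom(\pi_*\Qb|_{M^\circ},\pi'_*\Qb|_{M^\circ})
\end{equation}
for every dense open $M^\circ\subset M^\beta$.

Over $\A^{\ani}_\Sigma$, the stack $Y^\beta$ is a finite \'etale cover of $\Mb^\beta$, whose coarse space is $M^\beta_\Sigma$. The unit and the normalised trace make $\Qb$ a direct summand of $\pi_*\Qb$ there. By \eqref{rigid}, the corresponding idempotent extends uniquely to $M^\beta$, and its image $\mathsf{IC}^\beta$ is independent of all choices up to canonical isomorphism. Since $R\pi_*\Qb_\ell$ is an intermediate extension, the realisation of $\mathsf{IC}^\beta$ is $\IC_{M^\beta}$. We put
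\[\I^\beta=\chi^\beta_*\mathsf{IC}^\beta\in\DM(\A).\]
Over $\A^{\ani}_\Sigma$ this is the direct image of $\Qb$ from $\Mb^\beta$.
\end{construction}

\subsection{The support theorem}

\begin{theorem}\label{support}
Let $\I$ be a finite direct sum of motives $\I^\beta$, and let $\A^\circ$ be $\A^{\ani}$ or one of the sets $\A^{\ani}_\Sigma$.
\begin{enumerate}
\item The map $\Hom(\I,\I)\to\Hom(\I|_{\A^\circ},\I|_{\A^\circ})$ is surjective, and its kernel consists of nilpotent elements.
\item Every idempotent of $\I|_{\A^\circ}$ extends to an idempotent of $\I$, uniquely up to conjugation. Two direct summands of $\I$ which are isomorphic over $\A^\circ$ are isomorphic.
\item Over $\bar k$, the support of every simple perverse constituent of $R\chi^\beta_*\IC_{M^\beta}$ meets $\A^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Surjectivity follows from \eqref{corr} by taking closures of cycles. For nilpotence we may assume $\A^\circ=\A^{\ani}_\Sigma$ and work over $\bar k$. For \emph{each} $x\in\Sigma$, the motive $\I$ is a summand of the direct image of $\Qb$ from a stack $Y$ as in Proposition \ref{nil}. Part (i) of that proposition removes the conditions at the points of $\Sigma$ one at a time, and gives nilpotence over $\A^{\ani}$. Part (ii) then gives nilpotence over $\A$.

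(ii) Idempotents lift modulo a nil ideal, and two lifts $e,e'$ are conjugate by the unit $ee'+(1-e)(1-e')$. Given an isomorphism between two summands over $\A^\circ$, extend it and its inverse to $\A$. Both composites differ from the identity by a nilpotent endomorphism, so both are invertible.

(iii) By the decomposition theorem, each simple constituent occurs up to shift as a direct summand. Apply the argument of (i) to its idempotent.
\end{proof}

\section{Comparing stabilised motives}\label{comp}

\subsection{Comparison over the anisotropic locus}

Let $a$ be an anisotropic geometric point and $x\in U_a$. Modifying the trivial torsor at $x$ by a cocharacter defines a homomorphism $\Lambda_{a,x}\to\Pb_a$. It induces a surjection from the monodromy coinvariants of $\Lambda_{a,x}$ onto $\pi_0(\Pb_a)$; see \cite[Section 6]{Ng06} and \cite[4.10, 5.5]{Ng10}. In particular $\pi_0(\Pb_a)$ is finite and is killed by $|W\rtimes\Theta|$. The stabilised cohomology of $\Mb^\beta_a$ is the subspace of $\pi_0(\Pb_a)$-invariants. Over a finite field, $\#^{\stab}\Mb^\beta_a(k)$ is the alternating trace of Frobenius on it \cite[Section 3.2]{GLWZ}.

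The following lemma replaces the homotopy lemma of Laumon and Ng\^o \cite{LN}. Its proof is a form of Voevodsky's nilpotence argument \cite{Vo}.

\begin{lemma}\label{unip}
Let $\A'\to\A^{\ani}_\Sigma$ be \'etale, and let $t\in\Pb(\A')$ lie in the neutral component of every fibre. Then $t$ acts unipotently on $\I^\beta|_{\A'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{point} and proper base change, we may consider the motive $K$ of a single geometric fibre $\Mb^\beta_a$. Choose a smooth connected affine curve $C\to\Pb^0_a$ with points $c_0,c_1$ mapping to $0,t$. The cycle $z=[c_1]-[c_0]$ is a morphism from $\Qb$ to the reduced homological motive $M_1(C)$ of $C$. This is the motive of the generalised Jacobian in degree one, so $\mathrm{Sym}^rM_1(C)=0$ for large $r$ \cite{AEH}. The morphism $z^{\otimes r}$ is symmetric, and therefore zero. Now $(t^*-1)^r$ is obtained by pulling back along the action $C^r\times\Mb^\beta_a\to\Mb^\beta_a$ and pairing with $z^{\otimes r}$. Hence it vanishes on $K$.
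\end{proof}

Let $\beta_J$ be the $J$-gerbe on $X\times\A$ induced from $\beta$ by $Z\to J$. Twisting $[\hf_D/H]$ by $\beta$ is the same as twisting it by $\beta_J$ \cite[Definition 3.6]{GLWZ}. So a trivialisation of $\beta_J$ over $X\times\A'$ gives a $\Pb$-equivariant isomorphism $\Mb^0\to\Mb^\beta$ over $\A'$. Two trivialisations differ by an element of $\Pb(\A')$.

\begin{lemma}\label{cover}
There is a finite \'etale Galois cover $\A'\to\A^{\ani}_\Sigma$ over which the points $x\in\Sigma$ are rational, the local systems $a\mapsto\Lambda_{a,x}$ are constant, and $\beta_J$ is trivial.
\end{lemma}

\begin{proof}
Take a cover $\A'$ with the first two properties, and fix $x\in\Sigma$. It suffices to trivialise $\beta_J$ after base change to $\bar k$, since a trivialisation is defined over a finite extension. So let $k=\bar k$.

We have $H^2(X\setminus x,Z)=0$. For the torus $Z^0$ this follows from Tsen's theorem as in \cite[Lemma 2.8]{GLWZ}, and for $\pi_0(Z)$ it holds because the curve is affine. So the class of $\beta_J$ comes from $H^2_{x\times\A'}(X\times\A',J)$. Near the smooth divisor $x\times\A'$ the group $J$ is a torus. Its local cohomology sheaves along this divisor vanish in degrees $0$ and $2$, because regular local rings are factorial. In degree $1$ the sheaf is the cocharacter lattice. So the group above is $H^1$ of $\A'$ with coefficients in a constant lattice. This vanishes because $\A'$ is normal.
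\end{proof}

\begin{construction}\label{proj}
Choose $\A'$ as in Lemma \ref{cover}, with Galois group $\Gamma$. Let $\Lambda$ be the direct sum of the constant lattices attached to the points of $\Sigma$. It maps $\Gamma$-equivariantly to $\Pb(\A')$ and surjects onto every $\pi_0(\Pb_a)$.

By Lemma \ref{unip}, the subgroup $|W\rtimes\Theta|\cdot\Lambda$ acts unipotently on $\I^\beta|_{\A'}$. So $\Qb[\Lambda]$ acts through a finite-dimensional commutative algebra. Let $e^\beta$ be the idempotent of this algebra which cuts out the generalised eigenspace of the trivial character. It is $\Gamma$-invariant, and so it descends to an idempotent of $\I^\beta|_{\A^{\ani}_\Sigma}$. On the $\ell$-adic cohomology of a fibre, $\Lambda$ acts through $\pi_0(\Pb_a)$, and $e^\beta$ is the projection onto the invariants.

The whole group $\Pb(\A')$ commutes with $e^\beta$ and acts unipotently on its image. Indeed, unipotence can be checked at geometric points, where $\Pb_a$ is generated by $\Lambda$ and $\Pb^0_a$. Consequently $e^\beta$ does not change when $\Lambda$ is enlarged. It is therefore independent of $\A'$ and compatible with enlarging $\Sigma$.
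\end{construction}

\begin{proposition}\label{ani}
The images of $e^\beta$ and $e^0$ are isomorphic in $\DM(\A^{\ani}_\Sigma)$.
\end{proposition}

\begin{proof}
Let $\sigma\colon\Mb^0\to\Mb^\beta$ be the isomorphism over $\A'$ given by a trivialisation of $\beta_J$. For $\gamma\in\Gamma$ we have $\gamma(\sigma)=\sigma\circ t_\gamma$ with $t_\gamma\in\Pb(\A')$. The morphism
\[\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma(\sigma)^*=\Bigl(\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}t_\gamma^*\Bigr)\circ\sigma^*\colon\ \I^\beta|_{\A'}\to\I^0|_{\A'}\]
is $\Gamma$-invariant, so it descends to $\A^{\ani}_\Sigma$. The isomorphism $\sigma^*$ commutes with $\Lambda$ and hence identifies the image of $e^\beta$ with that of $e^0$. On the latter, the first factor is an average of commuting unipotent automorphisms, so it is unipotent. Thus the descended morphism induces an isomorphism between the two images.
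\end{proof}

\subsection{Comparison over the whole base}

\begin{definition}
The \emph{stabilised motive} $\I^{\beta,\stab}$ is the image of an idempotent of $\I^\beta$ extending $e^\beta$.
\end{definition}

By Theorem \ref{support}(ii), such an idempotent exists and is unique up to conjugation. Its conjugacy class does not depend on $\Sigma$, as one sees by comparing two choices with their union. By Theorem \ref{support}(iii), the perverse cohomology sheaves of the realisation of $\I^{\beta,\stab}$ are the intermediate extensions of their restrictions to $\A^{\ani}$.

\begin{theorem}\label{main}
For every $Z$-gerbe $\beta$ on $X$ there is an isomorphism
\[\I^{\beta,\stab}\cong\I^{0,\stab}\qquad\text{in }\DM(\A).\]
At an anisotropic point $a$, the stalk of the realisation of $\I^{\beta,\stab}$ is the stabilised cohomology of $\Mb^\beta_a$.
\end{theorem}

\begin{proof}
The two motives are direct summands of $\I^\beta\oplus\I^0$. They are isomorphic over $\A^{\ani}_\Sigma$ by Proposition \ref{ani}, and hence over $\A$ by Theorem \ref{support}(ii). For the last assertion, choose $\Sigma$ with $a\in\A^{\ani}_\Sigma$ and use Construction \ref{proj}.
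\end{proof}

\begin{corollary}\label{count}
The $\ell$-adic complex $(R\chi^\beta_*\IC_{M^\beta})^{\stab}$ on $\A$ which realises $\I^{\beta,\stab}$ is independent of $\beta$ up to isomorphism over $k$. In particular:
\begin{enumerate}
\item its global cohomology $I\!H^*(M^\beta_{\bar k},\Qb_\ell)^{\stab}$ is independent of $\beta$, as a Galois representation with its perverse filtration;
\item if $k$ is finite, then $\#^{\stab}M^\beta_a(k)=\#^{\stab}M^0_a(k)$ for every $a\in\A(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the realisation functor to Theorem \ref{main}, and take global sections or stalks.
\end{proof}

\subsection{Coefficients in the canonical bundle}

Let $g\geq2$, and let $x\in X(k)$ be a point at which $H$ is split. Take $D=K_X(x)$, so that $x$ is admissible and $Y^\beta$ is defined over $k$. Let $\Ps^\beta\in\DM(\A)$ be the direct image of $\Qb$ from $Y^\beta$. Over the locus in $\A$ where the residue at $x$ is nilpotent, $\Ps^\beta$ is the motive of the smooth stack of $\xi$-stable strongly parabolic Higgs bundles. This locus contains the Hitchin base $\A_K$ of the stack $\Mb^\beta_K$ of twisted Higgs bundles with coefficients in $K_X$. Let $\nu$ be the number of positive roots.

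\begin{theorem}\label{can}
The group $W$ acts on $\Ps^\beta$, and there is a $W$-stable direct summand $\Ps^{\beta,\stab}$ with the following properties.
\begin{enumerate}
\item There is a $W$-equivariant isomorphism $\Ps^{\beta,\stab}\cong\Ps^{0,\stab}$ over $\A$, and hence over all of $\A_K$.
\item At an anisotropic point $a\in\A_K$, the sign-isotypic part of the $\ell$-adic stalk of $\Ps^\beta$ is $H^{*-2\nu}(\Mb^\beta_{K,a},\Qb_\ell)(-\nu)$. That of $\Ps^{\beta,\stab}$ is isomorphic to the stabilised part of this cohomology.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $\A^\circ=\A^x\cap\A^{\ani}$, the group $W$ acts on $Y^\beta$ by Proposition \ref{smooth}. By \eqref{rigid}, the induced action extends to $\pi_*\Qb$ and so to $\Ps^\beta$. The irreducible representations $\tau$ of $W$ are defined over $\Qb$, so we can write $\Ps^\beta=\bigoplus_\tau\tau\otimes\Ps^\beta_\tau$. Over $\A^\circ$ we have $\Ps^\beta_\tau=\I^\beta\otimes\mathcal L_\tau$, where $\mathcal L_\tau$ is an Artin motive coming from $\tf\to\tf/W$ and does not depend on $\beta$.

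By \eqref{corr} and Proposition \ref{nil}(ii), parts (i) and (ii) of Theorem \ref{support} hold for $\Ps^\beta_\tau\oplus\Ps^0_\tau$ and $\A^\circ$. We define $\Ps^{\beta,\stab}$ by extending the idempotent $e^\beta\otimes1$ for each $\tau$. Then (i) follows from Proposition \ref{ani} as before.

Over $\A^{\ani}$, the morphism $Y^\beta\to\Mb^\beta$ is the pullback of the Grothendieck--Springer map along the residue. The pullback of the Springer action agrees with our action on $R\pi_*\Qb_\ell$, because this complex is an intermediate extension and the two actions agree over $\A^\circ$. The sign representation occurs in the cohomology of the Springer fibre of a nilpotent element only when the element is zero. It then occurs once, in degree $2\nu$ \cite{BM}. The locus of zero residue in $\Mb^\beta$ is $\Mb^\beta_K$, so the first assertion of (ii) follows.

For the second, choose $\Sigma$ with $a\in\A^{\ani}_\Sigma$ and $x\notin\Sigma$, and take $\A'$ and $\Lambda$ as in Construction \ref{proj}. Modifications at $\Sigma$ do not affect the fibre at $x$. So $\Lambda$ acts on $Y^\beta$ over $\A'$, and in the realisation it commutes with the Springer action. By Proposition \ref{nil}(i), whose proof applies equally after \'etale base change, a subgroup of finite index in $\Lambda$ acts unipotently on $\Ps^\beta|_{\A'}$. The projector onto the generalised invariants descends to $\A^{\ani}_\Sigma$, and over $\A^x$ it agrees with the idempotent defining $\Ps^{\beta,\stab}$. By Proposition \ref{nil}(i) again, the two idempotents are conjugate by the unit used in Theorem \ref{support}(ii), whose realisation commutes with $W$. Finally, $\Lambda$ acts on $\Mb^\beta_{K,a}$ through the Picard stack for $K_X$, and it surjects onto the group of components of that stack.
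\end{proof}

\end{document}
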